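# A Short Proof that Virtually Central Extensions of Hyperbolic Groups are Biautomatic

Claude

*Autonomous unpublished manuscript*

Neumann and Reeves [NR2] proved that an extension of a word hyperbolic group $G$ by a finitely generated abelian group $A$ is biautomatic whenever the action of $G$ on $A$ is finite. They did so by finding a regular cocycle in each class of $H^2(G;A)$, and they went on to find a bounded one. We give a simpler proof of these results. One formula, valid for every such $A$, produces a cocycle that is both bounded and regular.

The original proof first reduces to $A=\mathbb Z$, using theorems of [NR1] on transfer and on multiples of regular classes. It then uses the isoperimetric inequality to construct a language of "maximising words", shows that this language is an asynchronous automatic structure, and carries regularity from it to the geodesic structure. For boundedness, the resulting section is averaged in a rational extension and then rounded. The later treatments known to us, [Re] and [Li], follow or build on this argument. Mineyev [Mi] proves boundedness in all dimensions $\ge2$ by another method, which does not address regularity.

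We keep the basic idea of [NR2], inspired by Epstein and Fujiwara [EF], of optimising over all words with a penalty for length. We make two main changes. First, we work modulo a finite index subgroup of $A$ on which the identity map is an invariant sum of maps of rank one. This deals at once with the action, the torsion and the symmetry needed for boundedness, so there is no reduction to $\mathbb Z$ and no rounding. Second, we never need to recognise the optimal words. They are local geodesics, and this yields an identity for the optimal *values* (Lemma 2.1) from which boundedness and regularity both follow.

Our use of finitely many "types" follows Cannon [C]. Antisymmetrised lengths, and automata computing their increments, appear in work of Calegari and Fujiwara [CF]. The routine closing steps, Proposition 3.5 and Section 4, follow [NR1], which builds on work of Gersten [Ge]. We include their proofs, so no result of [NR1] or [NR2] is assumed.

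## 1. Preliminaries

Generating sets are finite and symmetric. A word $w$ has length $|w|$ and value $\bar w$. We write $w(t)$ for the value of its prefix of length $t$, with $w(t)=\bar w$ for $t\ge|w|$.

A *biautomatic structure* on a group is a regular language $L$, evaluating onto the group, with the following property: if $v,w\in L$ and $\bar w=x\bar vy$, where each of $x,y$ is a generator or $1$, then the distance from $xv(t)$ to $w(t)$ is uniformly bounded. We then say that $xv$ and $w$ *fellow-travel*. By induction the same holds for $x,y$ in any fixed finite set. A subset of the group is *$L$-rational* if the words of $L$ that represent its elements form a regular language.

Let
$$0\to A\to E\xrightarrow{\ \pi\ }G\to1$$
be an extension with $A$ finitely generated abelian. It is *virtually central* if the action is *finite*, meaning that $G\to\operatorname{Aut}(A)$ has finite image. We regard $A$ as a subgroup of $E$, using additive notation for calculations inside $A$. A section $s\colon G\to E$ determines a cocycle $\sigma$, representing the class of the extension, by
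$$s(g)s(h)=s(gh)\sigma(g,h).$$

*Definition.* The cocycle $\sigma$ is *bounded* if its image is finite. It is *$L$-regular* if, for all $h\in G$ and $a\in A$, the sets $\sigma(h,G)$ and $\sigma(G,h)$ are finite and $\{g:\sigma(g,h)=a\}$ is $L$-rational.

**Theorem 1.1** (Neumann–Reeves). *Let $G$ be word hyperbolic, with biautomatic structure $L$, and let $A$ be a finitely generated abelian group with finite $G$-action. Every class in $H^2(G;A)$ contains a bounded $L$-regular cocycle, and the corresponding extension $E$ is biautomatic.*

Besides elementary facts about regular languages, we use three standard results.

**(a)** In a Cayley graph of a hyperbolic group, choose an integer $\delta$ such that each geodesic triangle is $\delta$-slim and has a group element within $\delta$ of all three sides. Put $k=8\delta+3$, and call a word a *local geodesic* if its subwords of length at most $k$ are geodesic. Local geodesics are uniform quasigeodesics, so only finitely many join two given vertices. The $3\delta$-neighbourhood of a local geodesic contains every geodesic with the same endpoints [BH, Theorem III.H.1.13].

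**(b)** In a hyperbolic group, the ShortLex language, consisting of the lexicographically first geodesic word for each element, is a prefix-closed biautomatic structure [ECHLPT]. All biautomatic structures on the group are equivalent, and so have the same rational subsets [NS]. We may therefore take $L$ to be ShortLex for any convenient generating set.

**(c)** Finitely generated virtually abelian groups are biautomatic [ECHLPT, Corollary 4.2.4].

Let $F\le\operatorname{Aut}(A)$ be the finite group generated by $-1$ and the image of $G$. The next lemma is an averaging argument of Maschke's kind.

**Lemma 1.2.** *There are a characteristic subgroup $K$ of finite index in $A$, a finite $F$-set $I$, homomorphisms $\lambda_i\colon K\to\mathbb Z$ and elements $z_i\in A$, for $i\in I$, such that*
$$\lambda_{fi}=\lambda_i\circ f^{-1},\qquad z_{fi}=f(z_i),\qquad \sum_{i\in I}\lambda_i(a)z_i=a$$
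*for all $f\in F$ and $a\in K$.*

*Proof.* Write $A=T\oplus\mathbb Za_1\oplus\dots\oplus\mathbb Za_n$ with $T$ finite, and let $\mu_j\colon A\to\mathbb Z$ give the coefficient of $a_j$. Put $K=|F||T|A$ and $I=F\times\{1,\dots,n\}$, with $F$ acting on the first factor, and set
$$\lambda_{(f,j)}=|F|^{-1}\mu_j\circ f^{-1},\qquad z_{(f,j)}=f(a_j).$$
The first two identities are clear. Any $a\in K$ equals $|F|c$ with $c\in|T|A$. For each $f$, the element $f^{-1}(c)\in|T|A$ has no $T$-component, so $\sum_j\lambda_{(f,j)}(a)z_{(f,j)}=c$. Now sum over $f$. ∎

Let $i^*$ be the image of $i$ under $-1\in F$, so that $\lambda_{i^*}=-\lambda_i$ and $z_{i^*}=-z_i$. An element $e\in E$ acts on $I$ through the automorphism $a\mapsto eae^{-1}$.

## 2. Cheapest Words

Fix a generating set $X$ of $E$. Words in $X$ are evaluated in $E$. The group $E/K$ maps onto $G$ with finite kernel, so it is hyperbolic. Let $\Gamma$ be its Cayley graph with respect to $X$, and take $\delta$ and $k$ from (a). Put $R=4\delta+1$, and let $B\subset E$ be the set of values of words of length at most $R$.

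For $p,m,q\in E$, we say that $m$ is *between* $p$ and $q$ if $mK$ lies within $\delta$ of a geodesic in $\Gamma$ from $pK$ to $qK$.

Choose a positive integer $C$ exceeding the finitely many numbers $\lambda_i(\bar r)$, where $i\in I$, $|r|\le2k$ and $\bar r\in K$. A word $w$ *joins* $p$ to $q$ if
$$q=ap\bar w\quad\text{for some }a\in K.$$
Its *$i$-cost* is then $C|w|+\lambda_i(a)$. If $u$ joins $p$ to $m$ and $v$ joins $m$ to $q$, then $uv$ joins $p$ to $q$, and its cost is the sum of the two costs.

**Lemma 2.1.** *The words joining $p$ to $q$ have a least $i$-cost $d_i(p,q)$. If $m$ is between $p$ and $q$, then*
$$d_i(p,q)=\min_{b\in B}\bigl(d_i(p,mb)+d_i(mb,q)\bigr).\tag{1}$$

*Proof.* Suppose that $q=ap\bar w$ and that $w$ is not a local geodesic in $\Gamma$. Then $w=uyv$, where $|y|\le k$ and some shorter word $y'$ has the same image in $E/K$ as $y$. Put $r=y(y')^{-1}$ and $e=p\bar u$. Replacing $y$ by $y'$ changes $a$ to $a+e\bar re^{-1}$. This adds $\lambda_{e^{-1}i}(\bar r)<C$ to $\lambda_i(a)$ and shortens the word, so it lowers the cost. After finitely many such steps we reach a local geodesic. Only finitely many of these join $p$ to $q$, so one of them attains the least cost.

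Since costs add, the left side of (1) is at most the right side. By (a), a cheapest local geodesic from $pK$ to $qK$ passes through $mbK$ for some $b\in B$. Cutting it there gives the reverse inequality. ∎

We have $d_i(p,p)=0$, since the empty word costs nothing and $d_i(p,p)\le2d_i(p,p)$. Attaching a word for $b^{\pm1}$ to one end of a joining word shows that
$$|d_i(p,qb)-d_i(p,q)|\le CR,\qquad|d_i(pb,q)-d_i(p,q)|\le CR\qquad(b\in B).\tag{2}$$

We combine the least costs into a single element of $A$:
$$D(p,q)=\sum_{i\in I}d_i(p,q)\,z_i.$$
For example, if $A=\mathbb Z$ then $K=2\mathbb Z$, and $D(p,q)$ is the least cost of going from $p$ to $q$ minus the least cost of coming back.

**Lemma 2.2.** *For $e,p,q,r\in E$ and $a\in K$:*

1. *$D(ep,eq)=eD(p,q)e^{-1}$, $\ D(q,p)=-D(p,q)$, and $D(p,aq)=D(p,q)+a$.*
2. *$D(p,q)+D(q,r)-D(p,r)$ lies in a fixed finite set.*

*Proof.* Translating a joining word, reversing it, and changing its endpoint by $a$ give, respectively,
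$$d_{ei}(ep,eq)=d_i(p,q),\qquad d_{i^*}(q,p)=d_i(p,q),\qquad d_i(p,aq)=d_i(p,q)+\lambda_i(a).$$
Part 1 now follows from Lemma 1.2.

For part 2, use (a) to choose $m$ between each two of $p,q,r$. By (1) and (2),
$$|d_i(p,q)-d_i(p,m)-d_i(m,q)|\le2CR$$
for all $i$. Hence $D(p,q)$ differs from $D(p,m)-D(q,m)$ by an element of a fixed finite set. The same applies to the pairs $(q,r)$ and $(p,r)$, and the terms involving $m$ cancel. ∎

## 3. Every Class is Bounded and Regular

For expressions $P,Q$ with values in $E$, write $P\approx Q$ if $PQ^{-1}$ stays in a finite subset of $A$ as the variables vary. Each element of $A$ has only finitely many conjugates in $E$. Hence $\approx$ is an equivalence relation compatible with products, and it can equally be defined using $Q^{-1}P$.

Define $\rho\colon E\to E$ by
$$\rho(e)=D(1,e)^{-1}e.$$
Then $\pi\rho=\pi$ and $\rho(1)=1$.

**Lemma 3.1.** *We have $\rho(pq)\approx\rho(p)\rho(q)$ for $p,q\in E$, and $\rho(a)\approx1$ for $a\in A$.*

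*Proof.* By Lemma 2.2,
$$\rho(p)\rho(q)=D(1,p)^{-1}D(p,pq)^{-1}pq\approx D(1,pq)^{-1}pq=\rho(pq).$$
The last identity in part 1 of that lemma shows that $\rho$ is constant on cosets of $K$. So $\rho(A)$ is a finite subset of $A$. ∎

Let $L\subset X^*$ be the ShortLex language of $G$, and let $w_g\in L$ represent $g$. Our section is
$$s(g)=\rho(\bar w_g),$$
and from now on $\sigma$ denotes its cocycle.

**Proposition 3.2.** *The cocycle $\sigma$ is bounded.*

*Proof.* We have $\bar w_g\bar w_h=\bar w_{gh}a$ for some $a\in A$. Applying $\rho$ gives $s(g)s(h)\approx s(gh)$. ∎

For $w=x_1\cdots x_n\in L$, let $\hat w$ be the word whose $t$-th letter is the element $\rho(w(t-1))^{-1}\rho(w(t))$, tagged with $x_t$. Thus $\hat w(t)=\rho(w(t))$, and the tags spell $w$. By Lemma 3.1 only finitely many letters occur. The language $M=\{\hat w:w\in L\}$ is prefix-closed and evaluates bijectively onto $s(G)$.

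**Lemma 3.3.** *The language $M$ is regular.*

*Proof.* Let the *type* of $u\in L$ consist of the set $\{v:uv\in L\}$ and the function
$$\tau_u(i,b)=d_i(\bar u^{-1},b)-d_i(\bar u^{-1},1)\qquad(i\in I,\ b\in B).$$
There are finitely many types, by (2) and the regularity of $L$.

If $uv\in L$, then $uv$ is geodesic in $G$, and therefore in $E/K$. So $1$ is between $\bar u^{-1}$ and $\bar v$, and (1) gives
$$d_i(\bar u^{-1},\bar v)-d_i(\bar u^{-1},1)=\min_{b\in B}\bigl(\tau_u(i,b)+d_i(b,\bar v)\bigr).$$
The right side depends only on $i$, $v$ and the type of $u$. By the equivariance of $D$,
$$\rho(\bar u)^{-1}\rho(\bar u\bar v)=\bigl(D(\bar u^{-1},1)-D(\bar u^{-1},\bar v)\bigr)\,\bar v,$$
so this element depends only on $v$ and the type of $u$.

Applying this to every prefix of $v$, we see that the type of $u$ determines the set of continuations of $\hat u$ in $M$. A word outside $M$ has no continuations. Thus only finitely many sets of continuations occur, and $M$ is regular by the Myhill–Nerode theorem. ∎

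**Lemma 3.4.** *Let $e,e'$ range over a finite subset of $E$. If $v,w\in L$ and $\pi(\bar w)=\pi(e\bar ve')$, then $e\hat v$ and $\hat w$ fellow-travel in $E$.*

*Proof.* Since $L$ is biautomatic, $w(t)=e\,v(t)\,c\,a$, with $c$ in a fixed finite subset of $E$ and $a\in A$. Applying $\rho$ gives
$$\hat w(t)\approx\rho(e)\,\hat v(t)\,\rho(c)\approx e\,\hat v(t)\,c,$$
where the last step holds because $e$ and $c$ take only finitely many values. ∎

**Proposition 3.5.** *The cocycle $\sigma$ is $L$-regular.*

*Proof.* The finiteness conditions follow from Proposition 3.2. Fix $h\in G$ and $a\in A$, and put $e'=s(h)a^{-1}$. Then $\sigma(g,h)=a$ if and only if $s(g)e'\in s(G)$.

The pairs $(\hat v,\hat w)\in M\times M$ with $\rho(\bar v)e'=\rho(\bar w)$ fellow-travel by Lemma 3.4. They are therefore recognised by a finite automaton that reads both words in step, checks that each is in $M$, and stores $\hat v(t)^{-1}\hat w(t)$. Projecting to the first word, and then to its tags, shows that $\{w_g:\sigma(g,h)=a\}$ is regular. ∎

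## 4. The Extension is Biautomatic

It remains to append a normal form for $A$ that is compatible with the action.

**Lemma 4.1.** *There is a regular language $L_A$ evaluating onto $A$ with the following property. If $u,u'\in L_A$, $f\in F$, and $\bar u'-f(\bar u)$ lies in a fixed finite set, then $u'(t)-f(u(t))$ lies in a fixed finite set for all $t$.*

*Proof.* By (c), choose a biautomatic structure on $A\rtimes F$. Write the successive vertices of each of its words as $a_tf_t$, with $a_t\in A$ and $f_t\in F$, and replace the word by the one with letters $a_t-a_{t-1}$. Let $L_A$ be the resulting language. Each new letter is determined by the old letter and $f_{t-1}$, which a finite automaton can track. So $L_A$ has a finite alphabet and is regular.

For two words with vertices $a_tf_t$ and $a'_tf'_t$, we have
$$(fa_tf_t)^{-1}(a'_tf'_t)=(ff_t)^{-1}\bigl(a'_t-f(a_t)\bigr)f'_t.$$
The asserted property is therefore the fellow-traveller property in $A\rtimes F$ for left translation by $f$. ∎

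*Proof of Theorem 1.1.* Every class in $H^2(G;A)$ arises from an extension $E$, and Propositions 3.2 and 3.5 supply the required cocycle. The language $ML_A$ is regular and evaluates onto $s(G)A=E$. We check that it has the fellow-traveller property.

Suppose that $\hat vu$ and $\hat wu'$ in $ML_A$ satisfy
$$\rho(\bar w)\,\bar u'=e\,\rho(\bar v)\,\bar u\,e',$$
where each of $e,e'$ is a generator or $1$. By Lemma 3.4 the first parts $e\hat v$ and $\hat w$ fellow-travel. In particular, $c=\rho(\bar w)^{-1}e\rho(\bar v)$ lies in a fixed finite set.

Now $\bar u'=(c\bar uc^{-1})(ce')$. By Lemma 4.1, $u'(t)$ stays a bounded distance from $cu(t)c^{-1}$, and hence from $cu(t)$. Multiplying on the left by $\rho(\bar w)$ shows that the second parts $\rho(\bar w)u'$ and $e\rho(\bar v)u$ fellow-travel.

Finally, $|v|-|w|$ is bounded, because $v$ and $w$ are geodesic in $G$. So the two second parts begin at times a bounded amount apart, and the whole paths $e\hat vu$ and $\hat wu'$ fellow-travel. ∎
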